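\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\gfp}{\operatorname{gfp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Dual}{\mathrm{negate}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{coNP}}}
\newcommand{\cst}[1]{\underline{#1}}

\title{The complexity and expressive power of the\\ {\L}ukasiewicz $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the {\L}ukasiewicz $\mu$-calculus of Mio and Simpson. Evaluating $\mu$-terms, deciding their equivalence, and model checking modal formulas on finite probabilistic nondeterministic transition systems are all \PSPACE-complete. On level $k$ of the fixed-point alternation hierarchy, evaluation and model checking are complete for level $k$ of the polynomial hierarchy, the latter already for one fixed formula. We also prove that $\mu$-terms define exactly the monotone piecewise linear functions, and that a singly exponential number of pieces always suffices. As a by-product, constraint satisfaction for max-closed semilinear relations is \NP-complete.
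\end{abstract}

\section{Introduction}

The {\L}ukasiewicz $\mu$-calculus of Mio and Simpson~\cite{MS} adds scalar multiplication and nested least and greatest fixed points to the monotone connectives of {\L}ukasiewicz logic. This paper answers two questions left open in~\cite{MS}. One is logical: which functions do the terms of the calculus define? The other is algorithmic: how hard is it to compute their values?

The second question comes from verification. Model checking for Kozen's modal $\mu$-calculus~\cite{Kozen} lies in $\NP\cap\coNP$~\cite{EJS}, and takes polynomial time when the alternation depth is fixed~\cite{EL}. The quantitative calculi of~\cite{HK,MM} carry fixed-point logic over to probabilistic systems. Adding the strong {\L}ukasiewicz connectives and scalars makes probability thresholds definable, and with them the logic PCTL~\cite{MS}. If one adds only the thresholds, model checking is still in $\NP\cap\coNP$~\cite{CKP}. Mio and Simpson asked whether the evaluation of arbitrary $\mu$-terms lies in this class too.

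They proved that every $\mu$-term defines a monotone piecewise linear function, possibly discontinuous, and they gave two ways of evaluating it. A reduction to linear arithmetic takes doubly exponential time. An iterative algorithm computes the linear pieces directly, with a non-elementary bound on their number \cite[Theorem~3.1]{MS}. Kalorkoti~\cite{Kal} later showed that terms can be evaluated in singly exponential time and that their values have polynomially many bits. These bounds do not transfer to model checking, because the translation of a modal formula and a model into a term incurs an exponential blow-up. The only earlier lower bound we know of is the one noted in~\cite{MS}, hardness for simple stochastic games.

Our first contribution is an analogue of McNaughton's theorem: every monotone piecewise linear function is defined by a $\mu$-term (Section~\ref{sec:functions}).

Our second is a polynomial-space algorithm for model checking the full modal calculus (Section~\ref{sec:algorithm}). It rests on the fact that the value of a nested fixed point is the unique solution of the linear equations that are active at it. The algorithm uses one quantifier block for each level of fixed-point alternation. It also yields representing systems of singly exponential size.

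Finally, we prove matching lower bounds (Sections~\ref{sec:encoding} and~\ref{sec:fixed}). It is \PSPACE-hard to tell whether a closed term has value $0$ or $1$. Hence evaluation, even approximate evaluation, is not in $\NP\cap\coNP$ unless $\NP=\PSPACE$. The alternation hierarchy corresponds level by level to the polynomial hierarchy, and this remains true when the formula is fixed and only the model varies. Theorem~\ref{thm:main} gives the precise statement.

\section{{\L}ukasiewicz $\mu$-calculus}\label{sec:calculus}

We treat the modal and modality-free calculi of~\cite{MS} together. \emph{Formulas} are given by
\[
\phi ::= X\mid P\mid\overline P\mid\cst0\mid\cst1\mid q\,\phi\mid\phi\sqcup\phi\mid\phi\sqcap\phi\mid\phi\oplus\phi\mid\phi\odot\phi\mid\Diamond\phi\mid\Box\phi\mid\mu X.\phi\mid\nu X.\phi ,
\]
where $X$ is a variable, $P$ a propositional letter and $q\in[0,1]$ a scalar. Outside Section~\ref{sec:functions}, scalars are rational and written in binary. We abbreviate $q\,\cst1$ to $\cst q$.

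A \emph{model} consists of a finite set $S$ of states, finitely many transitions $s\to d$ from states to rational probability distributions on $S$, and a function $S\to[0,1]\cap\mathbb Q$ for each letter in use. An \emph{environment} $\rho$ assigns elements of $[0,1]^S$ to variables. The value $\sem\phi_\rho\in[0,1]^S$ is defined by reading, at each state, $\overline P$ as $1-P$, $q\,\phi$ as a product, and
\[
a\sqcup b=\max(a,b),\quad a\sqcap b=\min(a,b),\quad a\oplus b=\min(a+b,1),\quad a\odot b=\max(a+b-1,0).
\]
The values $\sem{\Diamond\phi}_\rho(s)$ and $\sem{\Box\phi}_\rho(s)$ are the maximum and the minimum of $\sum_{s'}d(s')\sem\phi_\rho(s')$ over the transitions $s\to d$, with $\max\emptyset=0$ and $\min\emptyset=1$. The formulas $\mu X.\phi$ and $\nu X.\phi$ denote the least and greatest fixed points of the monotone map $f\mapsto\sem\phi_{\rho[f/X]}$.

A \emph{$\mu$-term} is a formula without letters or modalities. Evaluated at a single state, a term $t(x_1,\dots,x_n)$ defines a monotone function $[0,1]^n\to[0,1]$.

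We use two constructions from~\cite{MS}. For a fresh variable $Y$, the \emph{thresholds}
\[
\mathbb P_{>0}\,\phi=\mu Y.(Y\oplus\phi)\qquad\text{and}\qquad\mathbb P_{=1}\,\phi=\nu Y.(Y\odot\phi)
\]
are the indicator functions of $\phi>0$ and $\phi=1$. The formula $\Dual(\phi)$ is obtained by exchanging dual symbols, including $\mu$ and $\nu$, and replacing $q\,\psi$ by $q\,\Dual(\psi)\oplus\cst{1-q}$. It satisfies $\sem{\Dual(\phi)}_\rho=1-\sem\phi_{1-\rho}$.

We assume that distinct binders bind distinct variables and that no bound variable also occurs free. The subformula binding $X$ is written $\sigma X.\psi_X$, with $\sigma\in\{\mu,\nu\}$. The following is the usual description by ranks of Niwi\'nski's alternation hierarchy (see~\cite{AN}).

\begin{definition}
A formula is in $\Sigma^\mu_k$ if its bound variables can be given \emph{ranks} in $\{1,\dots,k\}$, odd for $\mu$ and even for $\nu$, so that $\operatorname{rank}X\le\operatorname{rank}Y$ whenever $X$ is free in $\sigma Y.\psi_Y$. The class $\Pi^\mu_k$ is defined by exchanging $\mu$ and $\nu$.
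\end{definition}

Thus $\Sigma^\mu_0=\Pi^\mu_0$ consists of the formulas without fixed points, and a formula with $v$ binders is in $\Sigma^\mu_{2v}$. The least admissible ranks can be computed in polynomial time, working inwards from the outermost binders.

The \emph{threshold problem} asks, given a closed formula $\phi$, a model, a state $s$ and a rational $q$, whether $\sem\phi(s)\le q$. We write $\Sigma^p_k$ and $\Pi^p_k$ for the levels of the polynomial hierarchy. Completeness refers to polynomial-time many-one reductions.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The threshold problem is \PSPACE-complete. The value $\sem\phi(s)$ has polynomially many bits and is computable in polynomial space.
\item For each $k\ge1$, the threshold problem is $\Sigma^p_k$-complete on $\Sigma^\mu_k$ and $\Pi^p_k$-complete on $\Pi^\mu_k$.
\item All these lower bounds hold for closed $\mu$-terms of value $0$ or $1$ whose only scalar is $\frac12$. Each lower bound in~(2) also holds for one fixed formula, on models with $\{0,1\}$-valued letters.
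\end{enumerate}
\end{theorem}

The theorem is the conjunction of Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:fixed} below.

\section{The functions defined by $\mu$-terms}\label{sec:functions}

Following~\cite{MS}, a \emph{conditioned linear expression} $C\vdash e$ consists of a finite set $C$ of strict or non-strict linear inequalities and an affine function $e$. A finite system of these \emph{represents} $f\colon[0,1]^n\to[0,1]$ if the conditions cover the cube and $f=e$ at each point of the cube satisfying $C$. Such an $f$ is called \emph{piecewise linear}, and \emph{rational} if the system can be chosen with rational coefficients.

The next theorem answers the question that closes \cite[\S2]{MS}. For continuous functions and logics without fixed points, the corresponding results are in~\cite{McN,Gerla,CK}. The normal form in our proof is related to the description of max-closed semilinear sets by Bodirsky and Mamino~\cite{BM}.

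\begin{theorem}\label{thm:mcnaughton}
A function $f\colon[0,1]^n\to[0,1]$ is defined by a (rational) $\mu$-term if and only if it is monotone and (rational) piecewise linear. The term can be chosen without nested fixed points. It can be chosen in $\Pi^\mu_1$ exactly when $f$ is upper semicontinuous, and in $\Sigma^\mu_1$ exactly when $f$ is lower semicontinuous.
\end{theorem}

\begin{proof}
That terms define such functions is \cite[Corollary~2.7]{MS}.

For the converse, first let $\ell=\sum_i a_ix_i+c$ with all $a_i\ge0$, and choose an integer $K>\sum_i a_i+|c|$. Put $u=\bigoplus_i(a_i/K)\,x_i$. The term $u\oplus\cst{c/K}$ if $c\ge0$, or $u\odot\cst{1+c/K}$ if $c<0$, defines $\max(\ell/K,0)$. The $\oplus$-sum of $K$ copies of it is a term $[\ell]$ defining $\min(\max(\ell,0),1)$.

Now let $f$ be monotone and represented by $(C_i\vdash e_i)_i$. We may assume that each $C_i$ defines a nonempty subset of the cube. Put
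\[
H_i=\{(\vec x,y)\in\mathbb R^{n+1}\mid \text{$y\le e_i(\vec x\,')$ for some $\vec x\,'\le\vec x$ satisfying $C_i$}\}.
\]
By monotonicity, for $\vec x$ in the cube,
\begin{equation}\label{eq:hypograph}
f(\vec x)=\max\{y\mid(\vec x,y)\in H_i\text{ for some }i\}.
\end{equation}
By Fourier--Motzkin elimination, $H_i$ is defined by a finite conjunction of linear inequalities. It is nonempty, and closed under increasing $\vec x$ and decreasing $y$. So each inequality can be written as $y\lhd\ell(\vec x)$ or $0\lhd\ell(\vec x)$, where ${\lhd}\in\{<,\le\}$ and the variables have nonnegative coefficients in $\ell$. Let $t_i$ be the $\sqcap$ of the terms
\[
[\ell]\ \text{ for each } y\lhd\ell,\qquad \mathbb P_{>0}[\ell]\ \text{ for each } 0<\ell,\qquad \mathbb P_{=1}[\ell+1]\ \text{ for each } 0\le\ell .
\]
If the fibre of $H_i$ over $\vec x$ is empty, an inequality without $y$ fails, and $t_i(\vec x)=0$. Otherwise the supremum of the fibre lies in $[0,1]$ and equals $t_i(\vec x)$. By~\eqref{eq:hypograph}, $f=\bigsqcup_i t_i$. The construction preserves rationality.

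If $f$ is upper semicontinuous, then $e_i\le f$ on the closure of the set defined by $C_i$. Hence \eqref{eq:hypograph} still holds after making all inequalities of $C_i$ non-strict. Elimination then produces no strict inequalities, so only $\mathbb P_{=1}$ is used and the term is in $\Pi^\mu_1$. Conversely, the connectives preserve upper semicontinuity, being monotone and continuous. So does $\nu y$, because the set $\{(\vec x,z)\mid 0\le z\le(\nu y.t)(\vec x)\}$ is a projection of the compact set $\{(\vec x,y,z)\mid 0\le z\le y\le t(\vec x,y)\}$. The statement for $\Sigma^\mu_1$ follows by applying $\Dual$.
\end{proof}

\section{An alternating algorithm for evaluating formulas}\label{sec:algorithm}

\subsection{Motivating the algorithm}

A least fixed point is at most $q$ exactly when some prefixed point is at most $q$. This suggests guessing values for the $\mu$-variables existentially and values for the $\nu$-variables universally. The difficulty is to show that guesses of polynomial length suffice. Eliminating one variable at a time does not give this on a model with many states, since the inner solutions are discontinuous and are substituted in many places. We therefore characterise all the values at once.

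\subsection{The active equations}

Fix a model, a formula $\phi$ and a real-valued environment $\rho$ for its free variables. Extend $\rho$ to the bound variables, from the outermost binders inwards, by
\[
\rho^*(X)=\sem{\sigma X.\psi_X}_{\rho^*}.
\]
Then also $\rho^*(X)=\sem{\psi_X}_{\rho^*}$. Put $z^*_\psi=\sem\psi_{\rho^*}$ for each subformula $\psi$, counting all variables of $\phi$ as subformulas.

If $\psi$ is neither a variable nor a fixed point, its value at $s$ is the maximum or the minimum of a finite nonempty list of affine functions of the values of its immediate subformulas. For example, the list for $\oplus$ is $\{a+b,\,1\}$. The list for $\Diamond$ has one expectation for each transition, and is $\{0\}$ if there is none. For constants, letters and scalar multiples it has one member. Call a member \emph{active} if it attains the maximum or minimum at $z^*$.

\begin{definition}
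The \emph{active equations}, in unknowns $z_\psi\in\mathbb R^S$, are:
\begin{itemize}
\item[(E1)] $z_X=\rho(X)$, for each free variable $X$;
\item[(E2)] $z_X=z_{\psi_X}=z_{\sigma X.\psi_X}$, for each bound variable $X$;
\item[(E3)] $z_X(s)=c$, whenever $X$ is bound and $\rho^*(X)(s)=c\in\{0,1\}$;
\item[(E4)] $z_\psi(s)=\ell(z)$, for \emph{every} active member $\ell$ of the list for $\psi$ and $s$.
\end{itemize}
\end{definition}

For $\mu x.(x\sqcup\cst{1/2})$ these reduce to $x=x$ and $x=\frac12$. This shows that ties cannot be broken arbitrarily in the next result.

\begin{theorem}\label{thm:active}
The vector $z^*$ is the unique solution of the active equations.
\end{theorem}

For the proof we confine the fixed points to boxes. Let $B$ assign to each bound variable $X$ an order interval $B_X=[\alpha_X,\beta_X]\subseteq[0,1]^S$, and put $\pi_X(f)=\max(\alpha_X,\min(f,\beta_X))$. Define $\sem\psi^B_\eta$ in the same way as $\sem\psi_\eta$, except that $\sem{\sigma X.\psi_X}^B_\eta$ is the least or greatest fixed point of
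\[
f\mapsto\pi_X\bigl(\sem{\psi_X}^B_{\eta[f/X]}\bigr).
\]
This map is monotone, and all its fixed points lie in $B_X$.

\begin{lemma}\label{lem:boxes}
If $\rho^*(X)\in B_X$ for every bound $X$, then $\sem\psi^B_{\rho^*}=z^*_\psi$ for every subformula $\psi$.
\end{lemma}

\begin{proof}
We show by induction on $\psi$ that $\sem\psi_\eta\le\sem\psi^B_\eta$ for all $\eta\le\rho^*$. The order-dual argument gives the reverse inequality for all $\eta\ge\rho^*$, and the lemma follows.

Only the case $\psi=\sigma X.\psi_X$ needs more than monotonicity. Put
\[
a=\rho^*(X),\qquad g(f)=\sem{\psi_X}_{\eta[f/X]},\qquad g'(f)=\pi_X\bigl(\sem{\psi_X}^B_{\eta[f/X]}\bigr).
\]
If $f\le a$ then $\eta[f/X]\le\rho^*$, so $g(f)\le a\le\beta_X$. The induction hypothesis then gives $g(f)\le\pi_X(g(f))\le g'(f)$.

Suppose $\sigma=\nu$. Since $\eta\le\rho^*$, we have $\gfp g\le a$. Hence $\gfp g\le g'(\gfp g)$, and so $\gfp g\le\gfp g'$. Suppose $\sigma=\mu$, and let $f=\min(a,\lfp g')$. Then $g(f)\le a$ and $g(f)\le g'(f)\le\lfp g'$. Thus $g(f)\le f$, and $\lfp g\le f\le\lfp g'$.
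\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:active}]
Clearly $z^*$ is a solution. Let $v$ solve the associated homogeneous system. We must show that $v=0$, and we are free to multiply $v$ by a small positive number. For bound $X$ put
\[
B_X=\bigl[\rho^*(X)-|v_X|,\ \rho^*(X)+|v_X|\bigr],\qquad B'_X=B_X+v_X,
\]
with absolute values taken coordinatewise. Both boxes contain $\rho^*(X)$. By (E3), both lie in $[0,1]^S$ when $v$ is small.

Call $\eta$ \emph{admissible} if it agrees with $\rho$ on the free variables and $\eta(X)\in B_X$ for every bound $X$. Write $\eta+v$ for the environment $X\mapsto\eta(X)+v_X$. Uniformly in admissible $\eta$, the values $\sem\psi^B_\eta$ and $\sem\psi^{B'}_{\eta+v}$ are within $O(\|v\|)$ of $z^*_\psi$. Indeed, the values of free variables are unchanged, those of bound variables and fixed points lie in the boxes, and all other operations are Lipschitz. An inactive function misses its maximum or minimum at $z^*$ by a positive amount. So, for small $v$, only active functions matter in these evaluations.

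We claim that, for all subformulas $\psi$ and all admissible $\eta$,
\begin{equation}\label{eq:translate}
\sem\psi^{B'}_{\eta+v}=\sem\psi^B_\eta+v_\psi .
\end{equation}
The proof is by induction on $\psi$, the case of variables being immediate. If $\ell$ is active for $\psi$ and $s$, then (E4) gives $\ell(w+v)=\ell(w)+v_\psi(s)$ for every $w$. The maximum or minimum of the active functions therefore moves by $v_\psi(s)$. Finally let $\psi=\sigma X.\psi_X$. By (E2), $v_\psi=v_{\psi_X}=v_X$. The translation $f\mapsto f+v_X$ is an order isomorphism from $B_X$ to $B'_X$. By the induction hypothesis, it conjugates the map defining $\sem\psi^B_\eta$ to the map defining $\sem\psi^{B'}_{\eta+v}$. So it matches their least fixed points, and also their greatest. This proves~\eqref{eq:translate}.

Suppose $v_X\ne0$ for some bound $X$, and take an outermost such binder $\psi=\sigma X.\psi_X$. Then $\rho^*+v$ and $\rho^*$ agree on the free variables of $\psi$. Applying Lemma~\ref{lem:boxes} to $B'$ and to $B$ gives
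\[
z^*_\psi=\sem\psi^{B'}_{\rho^*}=\sem\psi^{B'}_{\rho^*+v}=\sem\psi^B_{\rho^*}+v_X=z^*_\psi+v_X,
\]
a contradiction. Thus $v$ vanishes on all variables. Every list has an active member, so (E2) and (E4) give $v=0$ by induction on subformulas.
\end{proof}

\begin{corollary}\label{cor:small}
There is a nondecreasing polynomial $p$ with the following property. If the formula and model have total size at most $N$, then for each $\rho$ we have
\[
z^*=(A\rho+b)/D,
\]
where $D\ge1$ and the entries of $A$ and $b$ are integers, all of absolute value at most $2^{p(N)}$.
\end{corollary}

\begin{proof}
There are $O(N^2)$ unknowns, and $\rho$ appears only on the right of (E1). After multiplication by the product of the denominators in the input, all coefficients are integers of $O(N)$ bits. By Theorem~\ref{thm:active}, there is a nonsingular square subsystem in all the unknowns. Apply Cramer's rule to it.
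\end{proof}

We call affine maps of this form \emph{small}. The map in the corollary depends on $\rho$, but it is drawn from a finite set. For terms, the polynomial bound on the size of values is Kalorkoti's~\cite{Kal}.

\subsection{The algorithm and its correctness}

Let $\phi\in\Sigma^\mu_k$ with $k\ge1$, and let $V$ be its set of variables of rank $1$. For a subformula $\psi$, obtain $\psi^\flat$ by replacing each maximal subformula of the form $\mu X.\psi_X$, $X\in V$, by $X$. By the condition on ranks, a free variable of such a subformula is in $V$ or is free in $\phi$. The same is then true of the free variables of $\phi^\flat$ and of $\psi_X^\flat$ for $X\in V$. These formulas are no longer than $\phi$, and lowering ranks by one shows that they lie in $\Pi^\mu_{k-1}$.

The next lemma is a form of Beki\'c's principle (see~\cite{AN}).

\begin{lemma}\label{lem:block}
Let $a=(a_X)_{X\in V}$, with $a_X\in[0,1]^S$, satisfy $\sem{\psi_X^\flat}_{\rho,a}\le a_X$ for all $X\in V$. Then $\sem\phi_\rho\le\sem{\phi^\flat}_{\rho,a}$. For $a=\rho^*|_V$, the hypothesis and the conclusion both hold with equality.
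\end{lemma}

\begin{proof}
We show by induction on $\psi$ that $\sem\psi_\eta\le\sem{\psi^\flat}_\eta$ for every $\eta$ extending $(\rho,a)$. If $\psi=\mu X.\psi_X$ with $X\in V$, then $\sem{\psi_X}_\eta\le\sem{\psi_X^\flat}_\eta\le a_X=\eta(X)$. So $a_X$ is a prefixed point, and $\sem\psi_\eta\le a_X=\sem{\psi^\flat}_\eta$. All other cases follow from monotonicity.

If $a=\rho^*|_V$, every replaced subformula $\mu X.\psi_X$ has value $a_X$ in every such $\eta$. Hence $\sem{\psi^\flat}_\eta=\sem\psi_\eta$ for all $\psi$. Take $\eta=\rho^*$.
\end{proof}

Let ${\lhd}\in\{<,\le\}$. Let $a$ range over those images of $\rho$ under small maps that lie in $[0,1]^{V\times S}$. By Corollary~\ref{cor:small}, this range includes $\rho^*|_V$. Thus $\sem\phi_\rho(s)\lhd q$ is equivalent to
\begin{equation}\label{eq:mu}
\exists a.\ \Bigl(\sem{\phi^\flat}_{\rho,a}(s)\lhd q\ \ \wedge\bigwedge_{X\in V,\,s'\in S}\sem{\psi^\flat_X}_{\rho,a}(s')\le a_X(s')\Bigr).
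\end{equation}
For $\phi\in\Pi^\mu_k$, the dual of Lemma~\ref{lem:block} shows that $\sem\phi_\rho(s)\lhd q$ is equivalent to
\begin{equation}\label{eq:nu}
\forall a.\ \Bigl(\sem{\phi^\flat}_{\rho,a}(s)\lhd q\ \ \vee\bigvee_{X\in V,\,s'\in S}\sem{\psi^\flat_X}_{\rho,a}(s')<a_X(s')\Bigr).
\end{equation}
The algorithm applies \eqref{eq:mu} and \eqref{eq:nu} in turn until no fixed point remains.

\begin{proposition}\label{prop:upper}
The upper bounds of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Run the algorithm on an alternating Turing machine. A round of type \eqref{eq:mu} chooses a small map existentially and then a conjunct universally. A round of type \eqref{eq:nu} chooses a small map universally and then a disjunct existentially. The second choice in a round is of the same kind as the first choice in the next. In round $k$ we omit the second choice and evaluate all the comparisons, which no longer involve fixed points. So there are $k$ quantifier blocks, the first being existential for $\Sigma^\mu_k$ and universal for $\Pi^\mu_k$.

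Each round multiplies a common denominator of the environment by at most $2^{p(N)}$. The running time is therefore polynomial in the input size and $k$. For fixed $k$ this gives the bounds $\Sigma^p_k$ and $\Pi^p_k$. In general we may take $k\le2N$, and alternating polynomial time is \PSPACE~\cite{CKS}.

The value of a closed formula is a fraction with numerator and denominator at most $2^{p(N)}$. It is the least such fraction that passes the threshold test, so it can be found in polynomial space.
\end{proof}

\subsection{Representing systems}

Running the algorithm symbolically gives the following replacement for the non-elementary bounds that accompany \cite[Theorem~3.1]{MS}.

\begin{theorem}\label{thm:pieces}
A rational $\mu$-term $t(x_1,\dots,x_n)$ of size $N\ge n$ has a representing system of $2^{N^{O(1)}}$ conditioned linear expressions, each with at most $2n+1$ inequalities and with coefficients of $N^{O(1)}$ bits. The system can be listed using polynomial working space.
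\end{theorem}

\begin{proof}
Unfold the statement $t(\vec x)\lhd y$ completely by \eqref{eq:mu} and \eqref{eq:nu}, treating the quantifiers as finite disjunctions and conjunctions over small maps. Each environment that arises is obtained from $\vec x$ in at most $2N$ rounds. In homogeneous coordinates, a round is multiplication by an integer matrix with entries of absolute value at most $2^{p(N)}$. So these environments are affine in $\vec x$, with coefficients of polynomial length. Checking that they lie in the cube, and evaluating a fixed-point-free term on them, requires only comparisons between affine forms of polynomial length.

Now substitute a small map $e(\vec x)$ for $y$. We obtain a polynomial $p'$ such that the truth of $t(\vec x)=e(\vec x)$ depends only on the signs at $\vec x$ of the affine forms with integer coefficients of absolute value at most $2^{p'(N)}$. Let $\mathcal H$ be the set of these forms. By Corollary~\ref{cor:small}, $t$ is affine on each subset of the cube on which all the signs are constant.

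Given $\vec x$ in the cube, relax its strict sign conditions to non-strict ones. This defines a polytope inside the cube, whose vertices have polynomial length by Cramer's rule. By Carath\'eodory's theorem, $\vec x$ lies in the relative interior of a simplex spanned by some of these vertices. No form in $\mathcal H$ takes both positive and negative values on this simplex.

List all simplices in the cube that have this last property and whose vertices obey the length bound. Their relative interiors cover the cube, and on each of them all signs are constant. The relative interior of a $d$-simplex is defined by $d+1$ strict inequalities and $n-d$ equations, hence by at most $2n+1$ inequalities. We find an affine expression for $t$ on it by evaluating $t$ at the midpoints between the barycentre and the vertices, and interpolating. All these steps use polynomial space.
\end{proof}

Exponentially many pieces can be necessary: the term $\bigoplus_{i=1}^n\frac1n(x_i\sqcup\cst{1/2})$ needs $2^n$.

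\begin{corollary}
Deciding whether two rational $\mu$-terms define the same function is \PSPACE-complete.
\end{corollary}

\begin{proof}
If the terms differ, then by Theorem~\ref{thm:pieces} they differ throughout the nonempty solution set of a system of linear inequalities of polynomial size. Such a system has a solution of polynomial length, and we can try all candidates. Hardness follows from Proposition~\ref{prop:lower} below, by comparing a closed term with $\cst0$.
\end{proof}

\section{Encoding quantified Boolean formulas in $\mu$-terms}\label{sec:encoding}

\subsection{Motivating the encoding}

A fixed-point operator searches an interval for a point at which $T(x)-x$ has a given sign. We let the digits of $x$ encode a truth assignment, and the sign encode the truth of a formula. Etessami, Papadimitriou, Rubinstein and Yannakakis~\cite{EPRY} use such a search to show that least fixed points are \NP-hard to compute for monotone functions given by arbitrary Boolean circuits.

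Here there are two obstacles. The first is that every individual operation must be monotone. We represent a signed quantity $d$ by the pair $(x+d,\,x-d)$, so that negation becomes an exchange of components, as in double-rail logic. The second is that a term cannot share subterms. We simulate sharing by further fixed points.

Fix a quantified Boolean formula
\[
\Theta=Q_1\vec b_1\cdots Q_k\vec b_k.\ \theta,
\]
where the quantifiers alternate, $Q_k=\exists$, every block has $m\ge1$ variables, and $\theta$ is built from literals by $\wedge$ and $\vee$. The truth of such formulas is \PSPACE-complete. For fixed $k$ it is $\Sigma^p_k$-complete if $Q_1=\exists$ and $\Pi^p_k$-complete if $Q_1=\forall$~\cite{Sto,Wra}.

Put $L_j=4+(j-1)(m+4)$ and $M=L_k+m$. Number the variables so that block $j$ consists of the $b_i$ with $L_j\le i<L_j+m$. Four indices are thus left unused before each block.

\subsection{Reading the digits}

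Let $J=[\frac14,\frac34]$. The \emph{cells of level $i$} are the $2^i$ closed intervals of length $2^{-i-1}$ into which $J$ is divided. We read digits with the iterated tent map, a device familiar from the theory of piecewise linear networks~\cite{Tel}:
\[
\tau_0(x)=4x-2,\qquad\tau_{i+1}(x)=2|\tau_i(x)|-1.
\]
By induction, $\tau_i$ maps each cell of level $i$ affinely onto $[-1,1]$. It is therefore nonnegative on one half of the cell and nonpositive on the other. A cell of level $L$ determines an assignment to $b_0,\dots,b_{L-1}$, in which $b_i$ is true if $\tau_i\ge0$ throughout the cell. The two halves of the cell extend this assignment in the two possible ways. We say that a formula is true or false \emph{on a cell} according to this assignment.

\begin{definition}
A monotone $T\colon[0,1]\to[0,1]$ \emph{tests} $\theta$ if, for every cell $C$ of level $M$:
\begin{itemize}
\item[(T1)] if $\theta$ is true on $C$, then $T(x)\ge x$ at the midpoint of $C$;
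\item[(T2)] if $\theta$ is false on $C$, then $T(x)<x$ throughout $C$.
\end{itemize}
\end{definition}

Write $a\star b$ for the average $\frac12a\oplus\frac12b$. Put $\varepsilon_i=2^{-2i-3}$ and $\gamma=2^{-2M-2}$. Using variables $x$ and $y_i,\bar y_i$ for $0\le i<M$, define the terms
\begin{align*}
h_0&=(x\odot\cst{3/4})\oplus(x\odot\cst{3/4}), & \bar h_0&=\cst{1/2},\\
h_{i+1}&=(y_i\sqcup\bar y_i)\odot\cst{1-\varepsilon_i/2}, & \bar h_{i+1}&=(y_i\sqcap\bar y_i)\oplus\cst{\varepsilon_i/2}.
\end{align*}
Obtain $\theta^*$ from $\theta$ by replacing $b_i$, $\neg b_i$, $\wedge$, $\vee$ by $y_i$, $\bar y_i$, $\sqcap$, $\sqcup$. Let $g(x)$ be the output of the circuit
\begin{equation}\label{eq:circuit}
y_i:=h_i\star x,\quad\bar y_i:=\bar h_i\star x\quad(i=0,\dots,M-1);\qquad\text{output }\ \theta^*\odot\cst{1-\gamma}.
\end{equation}

\begin{lemma}\label{lem:digits}
The function $g$ tests $\theta$. For $x\in J$, no $\oplus$ or $\odot$ in the circuit truncates its result.
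\end{lemma}

\begin{proof}
For $x\in J$ we have $h_0=2x-\frac12=x+2\varepsilon_0\tau_0(x)$ and $\bar h_0=x-2\varepsilon_0\tau_0(x)$. Since $\varepsilon_i|\tau_i|-\varepsilon_i/2=2\varepsilon_{i+1}\tau_{i+1}$, induction gives
\begin{equation}\label{eq:rails}
h_i=x+2\varepsilon_i\tau_i(x),\quad\bar h_i=x-2\varepsilon_i\tau_i(x),\quad y_i=x+\varepsilon_i\tau_i(x),\quad\bar y_i=x-\varepsilon_i\tau_i(x).
\end{equation}
These numbers lie in $[0,1]$, as does $x-\frac14$, and $\theta^*\ge\frac18\ge\gamma$. So there is no truncation.

Say that $x$ \emph{confirms} the literal $b_i$ if $\varepsilon_i\tau_i(x)\ge\gamma$, and the literal $\neg b_i$ if $-\varepsilon_i\tau_i(x)\ge\gamma$. Then $g(x)\ge x$ if and only if $\theta^*\ge x+\gamma$. This holds if and only if $\theta$ evaluates to true when exactly the confirmed literals are counted as true.

Let $C$ be a cell of level $M$. A point of $C$ confirms only literals that are true on $C$, which gives (T2). For $i<M$, the function $\tau_i$ has slope $\pm2^{i+2}$ and does not change sign on $C$. At the midpoint of $C$ we therefore have
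\[
\varepsilon_i|\tau_i(x)|\ge2^{-2i-3}\cdot2^{i+2}\cdot2^{-M-2}=2^{-i-M-3}\ge\gamma.
\]
So the midpoint confirms every literal true on $C$, which gives (T1).
\end{proof}

\subsection{Simulating shared subterms}

Unfolding \eqref{eq:circuit} into a term takes exponential space. However, we need to preserve only the comparison $g(x)\ge x$. For terms $h,\bar h,t$ and a variable $y\ne x$ that is not free in $h$ or $\bar h$, put
\[
R(y,h,\bar h,t)=\Bigl(\nu y.\ \bigl(h\star(x\sqcap t)\bigr)\Bigr)\star(\bar h\star x).
\]

\begin{lemma}\label{lem:let}
Consider an environment in which $h+\bar h=2x$. Then $R(y,h,\bar h,t)\ge x$ if and only if $t\ge x$ after $y$ is set to the value of $h\star x$.
\end{lemma}

\begin{proof}
Put $a=(h+x)/2$, and let $Y$ be the value of the greatest fixed point. Its body never exceeds $a$, so $Y\le a$. Equality holds exactly when $a$ is a fixed point, that is, when $t\ge x$ at $y=a$. As $\bar h\star x=2x-a$, the whole term has value $x+(Y-a)/2$.
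\end{proof}

Define $u_M=\theta^*\odot\cst{1-\gamma}$ and, for $i=M-1,\dots,0$,
\[
u_i=R\bigl(y_i,\,h_i,\,\bar h_i,\,R(\bar y_i,\bar h_i,h_i,u_{i+1})\bigr).
\]
The term $u_{i+1}$ occurs once in $u_i$, so $u_0$ has polynomial size. Its only free variable is $x$, and all its binders are $\nu$.

Let $x\in J$. If the earlier variables have their circuit values, then $h_i+\bar h_i=2x$ by~\eqref{eq:rails}. Two applications of Lemma~\ref{lem:let} then reduce $u_i\ge x$ to $u_{i+1}\ge x$, with $y_i$ and $\bar y_i$ set to their circuit values. Hence $u_0(x)\ge x$ if and only if $g(x)\ge x$, and so \emph{the term $u_0$ tests $\theta$}.

\subsection{The quantifiers}

Let $T_{k+1}$ be any function that tests $\theta$. Put $\delta_j=2^{-L_j}$, which is twice the length of a cell of level $L_j$. For $j=k,\dots,1$ define
\begin{equation}\label{eq:search}
T_j(x)=
\begin{cases}
\nu z.\ \bigl((x\oplus\cst{\delta_j})\sqcap T_{j+1}(z)\bigr)&\text{if }Q_j=\exists,\\[2pt]
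\mu z.\ \bigl((x\odot\cst{1-\delta_j})\sqcup T_{j+1}(z)\bigr)&\text{if }Q_j=\forall.
\end{cases}
\end{equation}
Let $\Theta_j=Q_j\vec b_j\cdots Q_k\vec b_k.\,\theta$, with $\Theta_{k+1}=\theta$, and let $W_j(x)=[x-2\delta_j,\,x+2\delta_j]$.

\begin{lemma}\label{lem:search}
Let $1\le j\le k$ and $W_j(x)\subseteq J$. If $\Theta_j$ is true on all cells of level $L_j$ that meet $W_j(x)$, then $T_j(x)>x$. If it is false on all of them, then $T_j(x)<x$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Suppose first that $Q_j=\exists$.

Assume that $\Theta_j$ is true on the cells in question. The interval $(x,x+\delta_j]$ contains a whole cell of level $L_j$. This cell has a subcell $C$ of level $L_j+m$ on which $\Theta_{j+1}$ is true. Let $z$ be the midpoint of $C$. If $j=k$, then $T_{j+1}(z)\ge z$ by (T1). If $j<k$, then $2\delta_{j+1}=2^{-L_j-m-3}$ is a quarter of the length of $C$. So $W_{j+1}(z)$ lies in the interior of $C$, and $T_{j+1}(z)>z$ by induction. In both cases $z\le\min(x+\delta_j,T_{j+1}(z))$. Hence $T_j(x)\ge z>x$.

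Assume that $\Theta_j$ is false on the cells in question. Then $\Theta_{j+1}$ is false on every cell of level at least $L_j+m$ that meets $W_j(x)$. It follows that $T_{j+1}(z)<z$ for all $z\in[x,x+\delta_j]$. For $j=k$ this is (T2), and for $j<k$ it is the induction hypothesis, since $W_{j+1}(z)\subseteq W_j(x)$. But $Y=T_j(x)$ satisfies $Y\le x+\delta_j$ and $Y\le T_{j+1}(Y)$. Hence $Y<x$.

If $Q_j=\forall$, then $j<k$, so only the induction hypothesis is needed. The same argument applies with the order reversed and with true and false exchanged.
\end{proof}

Since $W_1(\frac12)\subseteq J$, we have $T_1(\frac12)>\frac12$ if $\Theta$ is true, and $T_1(\frac12)<\frac12$ otherwise. Consequently the expression
\begin{equation}\label{eq:final}
\mathbb P_{=1}\bigl(T_1(\cst{1/2})\oplus\cst{1/2}\bigr)\ \text{ if }Q_1=\exists,\qquad
\mathbb P_{>0}\bigl(T_1(\cst{1/2})\odot\cst{1/2}\bigr)\ \text{ if }Q_1=\forall
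\end{equation}
has value $1$ if $\Theta$ is true and value $0$ otherwise.

\begin{proposition}\label{prop:lower}
The lower bounds of Theorem~\ref{thm:main} hold for closed $\mu$-terms of value $0$ or $1$ whose only scalar is $\frac12$.
\end{proposition}

\begin{proof}
With $T_{k+1}=u_0$, the expression \eqref{eq:final} is a closed term $t$, computable from $\Theta$ in polynomial time. Every constant in it is a dyadic rational of $O(M)$ bits, and can be written as an $\oplus$-sum of terms $\frac12\cdots\frac12\,\cst1$. We have $t\le0$ exactly when $\Theta$ is false, which proves \PSPACE-hardness.

Give rank $j$ to the variable bound in \eqref{eq:search}, rank $k$ to all $y_i$ and $\bar y_i$, and rank $1$ to the variable of the threshold. This shows that $t\in\Pi^\mu_k$ if $Q_1=\exists$ and $t\in\Sigma^\mu_k$ if $Q_1=\forall$. Falsity of $\Theta$ is $\Pi^p_k$-hard in the first case and $\Sigma^p_k$-hard in the second. For each $k$, this deals with one of the two classes. The term $\Dual(t)$ deals with the other.
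\end{proof}

\subsection{Max-closed constraints}

A relation on $\mathbb Q$ is \emph{semilinear} if it is defined by a Boolean combination of rational linear inequalities. It is \emph{max-closed} if it is closed under coordinatewise maximum. Bodirsky and Mamino~\cite{BM} showed that constraint satisfaction for translation-invariant max-closed semilinear relations is in $\NP\cap\coNP$. They observed that the general case is in \NP\ and left its complexity open.

\begin{corollary}
There is a finite set of max-closed semilinear relations whose constraint satisfaction problem is \NP-complete.
\end{corollary}

\begin{proof}
Write \eqref{eq:circuit} as a circuit with the input $x$, the constants $0,1$ and the binary gates $\sqcup,\sqcap,\star,\oplus,\odot$. Dyadic constants are obtained by repeated averaging. By Lemma~\ref{lem:digits}, on $J$ we may read $\oplus$ as $a+b$ and $\odot$ as $a+b-1$. Every gate is then a monotone operation on $\mathbb Q$.

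Take an unknown for the input and one for each other gate. Require each of the latter to be at most the gate's operation applied to the unknowns of its arguments. Require also that $x\in J$ and that $x$ is at most the unknown of the output. These constraints use a fixed finite set of relations. Each is unary or has the form $w\le F(\vec w\,')$ with $F$ monotone, and so is max-closed. By monotonicity, the constraints are satisfiable exactly when $x\le g(x)$ for some rational $x\in J$. By (T1) and (T2), this happens exactly when $\theta$ is satisfiable.
\end{proof}

\section{Model checking a fixed formula}\label{sec:fixed}

In the modal calculus, the circuit \eqref{eq:circuit} can be stored in the model.

\begin{proposition}\label{prop:fixed}
For each $k\ge1$ there is a closed formula in $\Sigma^\mu_k$ whose threshold problem is $\Sigma^p_k$-hard, and one in $\Pi^\mu_k$ whose threshold problem is $\Pi^p_k$-hard, on models with $\{0,1\}$-valued letters.
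\end{proposition}

\begin{proof}
Given $\Theta$, write the circuit for $g$ with the gates $x,0,1,\sqcup,\sqcap,\star,\oplus,\odot$. The states are the gates, a root $r$, and further states $e_0,\dots,e_k$. The transitions are exactly the following.
\begin{itemize}
\item A gate $\sqcup$ or $\sqcap$ has a deterministic transition to each of its arguments.
\item A gate $\star$, $\oplus$ or $\odot$ has one transition, which chooses each argument with probability $\frac12$.
\item The input gate has a deterministic transition to $r$.
\item The root has a deterministic transition to the output gate. For $1\le j\le k$, it also has a transition reaching $e_j$ with probability $\delta_j$ and $e_0$ otherwise.
\end{itemize}
The letter $P_1$ holds at the gates $\sqcup,\star,0$, and $P_2$ at the gates $\sqcap,1$. The letters $P_3$, $P_4$, $P_5$ hold at the gates $\oplus$, $\odot$, $x$ respectively, and $E_j$ holds at $e_j$. Put
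\[
\Psi=(P_1\sqcap\Diamond Z)\sqcup(P_2\sqcap\Box Z)\sqcup\bigl(P_3\sqcap(\Diamond Z\oplus\Diamond Z)\bigr)\sqcup\bigl(P_4\sqcap(\Diamond Z\odot\Diamond Z)\bigr)\sqcup(P_5\sqcap\Diamond X_k).
\]
As the circuit is acyclic, $\Psi$ has a unique fixed point in $Z$. It assigns to each gate its value on the input $X_k(r)$, and it assigns $0$ to the other states. So $\Phi_{k+1}=\Diamond\,\nu Z.\Psi$ has value $g(X_k(r))$ at $r$. With $X_0$ standing for $\cst{1/2}$, define
\[
\Phi_j=
\begin{cases}
\nu X_j.\ \bigl((X_{j-1}\oplus\Diamond E_j)\sqcap\Phi_{j+1}\bigr)&\text{if }Q_j=\exists,\\[2pt]
\mu X_j.\ \bigl((X_{j-1}\odot\Box\overline{E_j})\sqcup\Phi_{j+1}\bigr)&\text{if }Q_j=\forall.
\end{cases}
\]
These formulas depend only on $k$. At $r$, the values of $\Diamond E_j$ and $\Box\overline{E_j}$ are $\delta_j$ and $1-\delta_j$.

Suppose that a monotone map $F$ on $[0,1]^S$ satisfies $F(f)(r)=h(f(r))$ for all $f$. Comparing the transfinite iterations of $F$ and $h$ gives $(\lfp F)(r)=\lfp h$ and $(\gfp F)(r)=\gfp h$. By downward induction, therefore, $\Phi_j$ has value $T_j(X_{j-1}(r))$ at $r$, where $T_{k+1}=g$.

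Substitute $\Phi_1$ for $T_1(\cst{1/2})$ in \eqref{eq:final}. The value of the resulting formula at $r$ is the truth value of $\Theta$. Give $X_j$ rank $j$ and $Z$ rank $k$, and conclude as in Proposition~\ref{prop:lower}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. By Proposition~\ref{prop:upper}, no fixed formula has a \PSPACE-hard threshold problem unless \PSPACE\ equals a level of the polynomial hierarchy.

\section{Related and future work}

Gawlitza and Seidl~\cite{GS} compute least solutions of monotone equations built from minimum, maximum and affine maps by strategy iteration; Monniaux and Seidl~\cite{MoS} give a recent variant. The case $k=1$ of Theorem~\ref{thm:main} shows that this task is \NP-hard even on $[0,1]$. Chatterjee, Luo, Saona and Svoboda~\cite{CLSS} had proved \NP-completeness of a feasibility problem for such equations over $\mathbb R$, where a solution need not exist and a prefixed point need not lie above one. Their problem differs from ours, which concerns extremal fixed points in a complete lattice.

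Nested systems of equations over the reals are studied by Baldan, K\"onig and Padoan~\cite{BKP}, using games and approximation, and by Groote and Willemse~\cite{GW}, using Gau\ss\ elimination. Both frameworks contain the {\L}ukasiewicz $\mu$-terms, so our lower bounds apply to them. The bounds also limit what a game semantics can achieve. Unless $\NP=\PSPACE$, $\mu$-terms have no polynomial-time translation into games whose value problem lies in \NP, such as the games used for the threshold fragment in~\cite{CKP}.

We have not tried to optimise the polynomials in our upper bounds. We also leave open the complexity of the richer calculus of~\cite{Mio}, which has multiplication and comultiplication. It inherits all our lower bounds, but the translation argument of Theorem~\ref{thm:active} depends on linearity. A first step towards a polynomial-space algorithm would be to decide whether, in that calculus, $z^*$ is always an isolated solution of its active polynomial equations.

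\end{document}
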